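\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\gb}{\bar{\lie{g}}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\da}{\bullet}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title[Dimension bounds for second cohomology]
{Sharp dimension bounds for the second cohomology of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple algebraic group of rank $r$ and Coxeter
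number $h$, in characteristic $p\ge5$. McNinch proved that a $G$-module $V$ of
dimension at most $p$ has non-zero second cohomology exactly when a non-trivial
Frobenius twist of the adjoint module occurs in it. We prove this whenever
$\dim V$ is less than one of $2p-3$, $\binom r4$ and $\binom{p-3}{h-1}$. The
exponent $h-1$ of $p$ is best possible for every root system. For $\SL_n$ we
find the optimal bound exactly, provided that $n\le3$ or $p>4n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge5$ and a simply
connected quasisimple algebraic group $G$ over $k$, with rank $r$, Coxeter
number $h$ and Lie algebra $\g$. All $G$-modules are rational and finite
dimensional. Let $\gb$ be the simple quotient of the adjoint module; it equals
$\g$ unless $G=\SL_n$ with $p\mid n$. Write $a(V)$ for the number of composition
factors of a module $V$ that are Frobenius twists $\gb^{[d]}$ with $d\ge1$.
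McNinch \cite{M02} proved that
\begin{equation*}
  H^2(G,V)\ne0\iff a(V)>0 \tag{$*$}
\end{equation*}
when $\dim V\le p$. We ask how far $(*)$ remains true. Let $N(G,p)$ be the least
dimension of a module for which it fails.

\begin{theoreml}\label{A}
If
\[
  \dim V<\max\left\{2p-3,\ \binom r4,\ \binom{p-3}{h-1}\right\},
\]
then $\dim H^2(G,V)=a(V)$. For semisimple $V$ this equality also holds whenever
$\dim V<\binom{p-1}{h-1}$.
\end{theoreml}

No relation between $p$ and $h$ is assumed; a binomial coefficient $\binom ab$
with $a<b$ is zero. The next two theorems show that $N(G,p)$ has order of
magnitude exactly $p^{h-1}$ for each root system.

\begin{theoreml}\label{B}
Let $r\ge2$. There is a constant $K$, depending only on the root system, such
that for all large $p$ some simple module $L$ has $\dim L\le Kp^{h-1}$,
$a(L)=0$ and $H^2(G,L)\ne0$.
\end{theoreml}

\begin{theoreml}\label{C}
We have $N(\SL_2,p)=2p-3$ and $N(\SL_3,p)=3\binom{p-1}2$. If $n\ge4$ and $p>4n$,
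then
\[
  N(\SL_n,p)=n\binom{p+n-1}{n-1}-1 .
\]
In each case $\dim H^2(G,V)=a(V)$ for all $V$ of smaller dimension.
\end{theoreml}

In particular, $2p-3$ is the optimal bound depending on $p$ alone. The exponent
$4$ is optimal for a bound depending on $r$ alone, and the last formula needs
some lower bound on $p$; see \ref{sub:examples}. We do not determine the exact
value of $N(G,p)$ outside the cases of Theorem \ref{C}.

The main ingredient of Theorem \ref{A} is a sharp estimate for simple modules
of the Frobenius kernel $G_1$. Here $W$ is the Weyl group and $X$ the weight
lattice.

\begin{theoreml}\label{D}
Let $p>h$, and let $\lambda\ne0$ be a restricted weight in $W\da0+pX$. Then
$\dim L(\lambda)\ge\binom{p-1}{h-1}$.
\end{theoreml}

Equality holds in types $A$ and $C$ for $\lambda=(p-h)\varpi_1$. McNinch
\cite[2.2, 2.3]{M02} obtained this inequality for $\lambda$ in the lowest alcove,
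where Weyl's formula applies. In general the character of $L(\lambda)$ is not
available. We use instead the Poincar\'e--Birkhoff--Witt filtration (compare
\cite{FFL}), and adapt to a finite range of degrees the idea of the associated
variety of a highest weight module. Only in type $G_2$ do we use characters.

Several earlier results are close to ours. Stewart \cite{S2,S3} computed $H^2$
for all simple modules of $\SL_2$ and $\SL_3$, and Ibraev treated other groups of
small rank; see for instance \cite{I}. The extremal $\SL_3$-module in Theorem
\ref{C} is on Stewart's list. Stewart also found that $(*)$ can fail in dimension
$p$ when $p=2,3$. Simple modules with highest weight below a fundamental weight
are studied in \cite{VIGRE}, and Lie algebra analogues of McNinch's theorem in
\cite{HS}. For $p$ very large, Bezrukavnikov and Losev \cite{BL} identified the
degree in $p$ of the dimension of a simple $\g$-module with half the dimension of
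a nilpotent orbit. Their result accounts for the exponent $h-1$ in Theorem
\ref{D}; the new features there are the sharp bound and the range $p>h$.

\section{Root systems}

\subsection{}\label{sub:notation}
Let $R$ be the root system of $G$, with simple roots $S=\{\alpha_i\}$ and
fundamental weights $\varpi_i$ numbered as by Bourbaki. Let $\ta$ be the highest
root, $\alpha_0$ the highest short root, and $\rho=\sum\varpi_i$. The groups
$W_p=W\ltimes p\Z R$ and $\widehat W_p=W\ltimes pX$ act by
$w\da\lambda=w(\lambda+\rho)-\rho$. Let $C$ be the set of dominant weights $\xi$
with $\pair{\xi+\rho}{\alpha_0}<p$.

For dominant $\lambda$, let $\Pi(\lambda)$ be the set of weights of the Weyl
module of highest weight $\lambda$. If $\mu$ is dominant, and $\lambda-\mu$ is
dominant or a sum of positive roots, then $|\Pi(\lambda)|\ge|\Pi(\mu)|$.
Inspection of the maximal parabolic subgroups of $W$ shows that a non-zero
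$W$-orbit in $X$ has at least $h$ elements.

\subsection{}\label{sub:descents}
Let $\xi\in C$, and put $c=\pair{\xi+\rho}{\alpha_0}$ and $m=p-1-c$. Given a
restricted weight $\lambda\in\widehat W_p\da\xi$, write
\[
  \lambda+\rho=\zeta+p\nu\quad\text{with }\zeta\in W(\xi+\rho),\ \nu\in X,
\]
and set $J=\{\alpha\in S:\pair\zeta\alpha<0\}$.

\begin{lem}
We have $\nu=\sum_{\alpha\in J}\varpi_\alpha$, and $\pair\lambda\alpha\ge m$ for
all $\alpha\in J$. If $\lambda\ne\xi$, then $J\ne\emptyset$.
\end{lem}

\begin{proof}
For $\alpha\in S$, compare $0<|\pair\zeta\alpha|\le c<p$ with
$0<\pair{\lambda+\rho}\alpha\le p$.
\end{proof}

\subsection{}\label{sub:degree}
Suppose that $R$ is classical and $r\ge6$. If a weight $\lambda$ has integer
coordinates $x_i$ in the usual basis, its \emph{degree} is
$|\lambda|=\sum|x_i|$. In type $A$ we minimize over the representatives of
$\lambda$ in $\Z^{r+1}$. Spin weights have degree $\infty$.

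\begin{lem}
If $\lambda$ is dominant and $j=\min(4,|\lambda|)$, then
$|\Pi(\lambda)|\ge\binom rj$.
\end{lem}

\begin{proof}
In type $A$ choose the representative with the most zeros. Suppose first that at
least four coordinates are non-zero. In type $A$, the number $|W\lambda|$ is then
a multinomial coefficient with all parts at most $r-3$, so it is at least
$\binom{r+1}4$. In the other types it is at least $2^{i-1}\binom ri$ for some
$4\le i\le r$, which is at least $\binom r4$.

Otherwise, repeatedly move a unit from a coordinate of absolute value at least
$2$ to a zero coordinate. This stays within $\Pi(\lambda)$ and leads to a weight
with exactly $j$ non-zero coordinates, whose orbit is large enough.
\end{proof}

\subsection{}\label{sub:counts}
The following estimates are needed only for Theorem \ref{C}.

\begin{lem}
Let $R=A_r$ with $n=r+1\ge4$ and $p>4n$. Put $m=p-n-2$ and $s=\binom{p+r}r$. Then
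$|\Pi(m\varpi_i)|\ge s$ for $1<i<r$, and $|\Pi(m\ta)|\ge ns$.
\end{lem}

\begin{proof}
We have $m\ge3r+2$ and $s=\binom{m+2r+3}r$. The number $|\Pi(m\varpi_i)|$ is the
coefficient of $t^{mi}$ in the symmetric unimodal polynomial $(1+t+\dots+t^m)^n$.
So it is at least
\[
  |\Pi(m\varpi_2)|=\binom{2m+r}r-n\binom{m+r-1}r .
\]
For $r=3$ this exceeds $\frac23(m+1)^3\ge\frac16(m+8)^3\ge s$. For $r\ge4$, a
comparison of factors gives
\[
  \binom{m+r-1}r\le\Bigl(\frac47\Bigr)^r\binom{2m+r}r,\qquad
  s\le\Bigl(\frac45\Bigr)^r\binom{2m+r}r ,
\]
and $n(4/7)^r+(4/5)^r<1$. This proves the first claim.

The set $\Pi(m\ta)$ contains all sums of at most $m$ roots. By \cite{CS} there
are $\sum_j\binom rj^2\binom{m+r-j}r$ of these, which by convexity is at least
$\binom{2r}r\binom{m+r/2}r$. It therefore suffices that
\[
  \prod_{j=1}^r\frac{m+r+3+j}{m-r/2+j}\le\frac1{r+1}\binom{2r}r .
\]
The left side decreases with $m$. For $r=3$ and $m=11$ it is less than $5$. For
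$r\ge4$ it is at most $(7/4)^r$, while the right side is at least
$14\cdot2^{r-4}$.
\end{proof}

\section{The algebraic groups and their Frobenius kernels}

\subsection{}\label{sub:standard}
We use the notation $H^0(\lambda)$ and $L(\lambda)$ of \cite{RAG}. If $A$ is a
Weyl module or $A=L(\lambda)$, then $\Ext^i_G(A,H^0(\lambda))=0$ for $i>0$
\cite[II.4.13, II.6.20]{RAG}. This applies to the Weyl modules $k$ and $\g$. We
have $\g^*=H^0(\ta)$ and $\gb=L(\ta)$, and the kernel of $\g\to\gb$ is $0$ or $k$.
By Premet's theorem \cite{P}, for restricted $\lambda$ the set of weights of
$L(\lambda)$ is $\Pi(\lambda)$.

Call a simple module $L$ \emph{untwisted} if $\g$ acts non-trivially on it. Every
non-trivial simple module is $L^{[e]}$ with $L$ untwisted and $e\ge0$. Using
Steinberg's theorem, we always write an untwisted module as
\begin{equation}\label{eq:steinberg}
  L=L(\lambda)\otimes M^{[1]},\qquad \lambda\ne0\text{ restricted},\ M\text{ simple}.
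\end{equation}
We use the linkage and translation principles \cite[II.6, II.7]{RAG} freely.

\subsection{}\label{sub:G1}
For the following facts, which use $p\ge5$, see \cite{J91} in degree $1$ and
\cite[\S6]{BNP} in degree $2$. The identification with $\g^*$ is
\cite[4.2]{M02}.

\begin{prop}
Let $\mu$ be dominant and $i\le2$. If $H^i(G_1,H^0(\mu))\ne0$, then
$\mu\in w\da0+pX$ for some $w\in W$ of length $i$ or $i-2$. Moreover
\[
  H^1(G_1,H^0(p\varpi_\alpha-\alpha))\simeq H^0(\varpi_\alpha)^{[1]},\quad
  H^1(G_1,k)=0,\quad H^2(G_1,k)\simeq(\g^*)^{[1]} .
\]
\end{prop}

\subsection{}\label{sub:twist}
Part (c) below is a variant of \cite[Theorem B]{M02}.

\begin{lem}
Let $A$ and $M$ be $G$-modules.
\begin{enumerate}
\item[(a)] $\Ext^1_G(A^{[1]},M^{[1]})\simeq\Ext^1_G(A,M)$.
\item[(b)] $\Ext^i_G(\g,M^{[1]})=0$ for $i=0,1$.
\item[(c)] $\dim H^2(G,M^{[d]})=\dim H^2(G,M)+\dim\Hom_G(\g,M)$ for $d\ge1$.
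\item[(d)] If $\g$ is simple, then $\Ext^1_G(\g,\g\otimes M^{[1]})\simeq H^1(G,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply the Lyndon--Hochschild--Serre spectral sequence for $G_1$. Part (a)
follows from $H^1(G_1,k)=0$. For $\alpha\in S$ we have
$2\le\pair{\ta+\alpha}\alpha\le4$. Hence Proposition \ref{sub:G1} gives
$H^i(G_1,\g^*)=0$ for $i\le1$, and (b) follows. For (c), there is an exact
sequence
\[
  0\to H^2(G,M)\to H^2(G,M^{[1]})\to\Hom_G(\g,M)\to H^3(G,M)\to H^3(G,M^{[1]}).
\]
The Frobenius map is injective on rational cohomology \cite[II.10.14--17]{RAG}.
This gives the case $d=1$, and the others follow by induction and (b). Part (d)
holds because $\Ext^1_{G_1}(\g,\g)=0$ \cite[II.12.9]{RAG}.
\end{proof}

\subsection{}\label{sub:reduction}
For a $G$-module $V$, let $\mathcal U(V)$ be the set of untwisted simple modules
$L$ such that some $L^{[e]}$ with $e\ge0$ is a composition factor of $V$.

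\begin{prop}
Suppose that $H^2(G,L)=0$ for all $L\in\mathcal U(V)$. Then
$\dim H^2(G,V)\le a(V)$. Equality holds if $V$ is semisimple. It also holds if
\begin{equation}\label{eq:ext}
  \Ext^1_G(\g^{[d]},L)=0\quad\text{for all $d\ge0$ and all
  $L\in\mathcal U(V)\setminus\{\gb\}$.}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{sub:twist}(c), each composition factor $F$ of $V$ has
$\dim H^2(G,F)=a(F)$. This proves the first two claims.

Assume \eqref{eq:ext}. The same vanishing holds for $L=\gb$, since
$\Ext^1_G(\g^{[d]},\gb)$ embeds in
$\Ext^1_G(\g^{[d]},\g^*)\simeq\Ext^1_G(\g,(\g^*)^{[d]})=0$. Consider the category
of modules whose composition factors are trivial or occur in $V$. By Lemma
\ref{sub:twist}(a) and (b), the functor $\Hom_G(\g^{[d]},-)$ is exact on this
category, so its dimension is the multiplicity of $\gb^{[d]}$. By contravariant
duality the same is true of $\Hom_G(-,(\g^*)^{[d]})$.

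Hence the kernels and cokernels of the natural maps
\[
  P=\bigoplus_{d\ge1}\Hom_G(\g^{[d]},V)\otimes\g^{[d]}\to V\to
  I=\bigoplus_{d\ge1}\Hom_G(V,(\g^*)^{[d]})^*\otimes(\g^*)^{[d]}
\]
have no factor $\gb^{[d]}$ with $d\ge1$. The kernel and cokernel of $P\to I$ thus
have only trivial factors, so $H^2(G,P)\to H^2(G,I)$ is an isomorphism. It
factors through $H^2(G,V)$, and $\dim H^2(G,I)=a(V)$ by Lemma \ref{sub:twist}(c).
\end{proof}

\section{Small simple modules for $G_1$}

In \ref{sub:pbw}--\ref{sub:G2} we assume $p>h$. Then $\g$ has a non-degenerate
invariant form.

\subsection{}\label{sub:pbw}
Let $B$ be the Borel subgroup for the positive roots, let $\lie b$ be its Lie
algebra, and let $\lie n$ and $\lie n^-$ be spanned by the root vectors
$e_\gamma$ and $f_\gamma$ of weights $\gamma>0$ and $-\gamma$. The form identifies
$\g/\lie b\simeq\lie n^-$ with $\lie n^*$.

Let $v$ be a highest weight vector of $L(\lambda)$. Put
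$F_j=U_j(\g)v=U_j(\lie n^-)v$, where $U_j$ is the standard filtration of the
enveloping algebra. There is a surjection of $B$-modules
\[
  S^j(\g/\lie b)\otimes kv\to F_j/F_{j-1}.
\]
Write its kernel as $I_j\otimes kv$. Then $I_j$ is a $B$-stable space of forms of
degree $j$ on $\lie n$.

\begin{lem}
Let $x\in\lie n$ and $\delta=\dim[\lie b,x]>0$. If $I_j$ vanishes at $x$ for all
$j\le m$, then $\dim L(\lambda)\ge\binom{m+\delta}\delta$.
\end{lem}

\begin{proof}
Each such $I_j$ vanishes on the orbit $Bx$, which has dimension at least
$\delta$. Choose $\delta$ linear forms that are algebraically independent on
$Bx$. Their monomials of degree $j$ are linearly independent modulo $I_j$. Now sum
over $j\le m$.
\end{proof}

\subsection{}\label{sub:orbits}
Suppose $R\ne G_2$. For a root $\gamma$ put
$\delta_\gamma=\frac12\dim[\g,e_\gamma]$, which is half the dimension of the orbit
of $e_\gamma$. If $\gamma$ is short or $R$ is simply laced, then
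$\delta_\gamma=h-1$. For a long root of $B_r$, $C_r$, $F_4$ we have
$\delta_\gamma=\pair\rho\ta=2r-2$, $r$, $8$ respectively, so that
$h/2\le\delta_\gamma\le h-2$.

Let $\lie l$ be a standard Levi subalgebra and $x\in\lie l\cap\lie n$. The
nilradicals of the two opposite parabolic subalgebras with Levi factor $\lie l$
are dual $\lie l$-modules, so $\operatorname{ad}x$ has the same rank on both.
Consequently
\begin{equation}\label{eq:half}
  \dim[\lie b\cap\lie l,x]=\tfrac12\dim[\lie l,x]
  \implies\dim[\lie b,x]=\tfrac12\dim[\g,x].
\end{equation}

\begin{lem}
If $\lambda$ is restricted and $\alpha\in S$, then
$\dim L(\lambda)\ge\binom{\pair\lambda\alpha+\delta_\alpha}{\delta_\alpha}$.
\end{lem}

\begin{proof}
A weight vector of $S^j(\lie n^-)$ that does not vanish at $e_\alpha$ is a
multiple of $f_\alpha^j$. For $j\le\pair\lambda\alpha<p$ the vector $f_\alpha^jv$
is non-zero, and its weight does not occur in $F_{j-1}$. So $I_j$ vanishes at
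$e_\alpha$. Apply Lemma \ref{sub:pbw}, using \eqref{eq:half} for a Levi subalgebra
of semisimple rank one.
\end{proof}

\subsection{}\label{sub:main}
The case $\xi=0$ of the next result is Theorem \ref{D} for $R\ne G_2$.

\begin{prop}
Let $R\ne G_2$ and $\xi\in\{0,\ta\}\cap C$. Put $m=p-h$ if $\xi=0$, and $m=p-h-2$
if $\xi=\ta$. If $\lambda\in\widehat W_p\da\xi$ is restricted and
$\lambda\ne\xi$, then $\dim L(\lambda)\ge\binom{m+h-1}{h-1}$.
\end{prop}

\begin{proof}
Use the notation of \ref{sub:descents}; the two meanings of $m$ agree. By Lemma
\ref{sub:orbits} we may assume that $R$ has two root lengths and that $J$ consists
of long roots. Take the $\alpha\in J$ nearest to the short simple roots. The path
from $\alpha$ to the first short simple root defines a Levi subalgebra $\lie l$
of type $B_l$ with $l\ge2$. Write its simple roots as
$\alpha=\epsilon_1-\epsilon_2,\dots,\epsilon_l$. Among them only $\alpha$ is in $J$.

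Put $\theta=\epsilon_1+\epsilon_2$, $\eta=\pair\zeta\theta$ and
$z_i=\pair\zeta{\epsilon_i}$. Then $2\eta=z_1+z_2$, $|z_i|\le c$ and
$z_2\ge2l-3$. For $1\le t\le m/2$ consider the odd integer
\[
  b_t=2\eta-2l+3-2t\ \ge\ -c-m=1-p .
\]

\emph{Case 1: some $b_t$ is divisible by $p$.} Then $b_t\ge p$, so
$2\eta\ge p+3$. Put $\delta=\delta_\alpha$. Since $\theta$ is long,
$\eta\le\pair{\xi+\rho}\ta\le\delta+2$. Therefore
$m\le p-h\le2\delta+1-h\le\delta$. We also have $\eta+\delta\ge h$ and
$\pair\lambda\alpha=p-1+\eta-z_2\ge m+\eta$. Lemma \ref{sub:orbits} gives
\[
  \dim L(\lambda)\ge\binom{m+\eta+\delta}\delta\ge\binom{m+\eta+\delta}m
  \ge\binom{m+h-1}m .
\]

\emph{Case 2: no $b_t$ is divisible by $p$.} Let $\lie a$ and $\lie a^-$ be the
abelian subalgebras spanned by the $e_\gamma$, respectively the $f_\gamma$, with
$\gamma\in\{\epsilon_1,\epsilon_1\pm\epsilon_i\}$. The subgroup $H$ of type
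$B_{l-1}$ defined by the remaining simple roots of $\lie l$ acts on $\lie a^-$ as
on its natural module. Put $f=f_\alpha$ and $h_\theta=[e_\theta,f_\theta]$, the
coroot of $\theta$. After scaling the other root vectors, the $H$-invariant in
$S^2(\lie a^-)$ is
\[
  q=ff_\theta+\tfrac12\sum_\gamma f_\gamma f_{\gamma'} .
\]
Here $\gamma$ runs over the $2l-3$ roots of $\lie a$ other than $\alpha$ and
$\theta$, and $\gamma'=2\epsilon_1-\gamma$.

We first show that $f^iq^tv\ne0$ when $i+2t\le m$. The element
$y_\gamma=[e_\theta,f_\gamma]$ is a positive root vector for $H$, and
$[y_\gamma,f_\theta]=[h_\theta,f_\gamma]=-f_\gamma$. From $[y_\gamma,q]=0$ we get
$[y_\gamma,f_{\gamma'}]=f$. Thus in $U(\g)$
\[
  [e_\theta,f]=0,\qquad
  [e_\theta,q]=f\bigl(h_\theta+l-\tfrac32\bigr)+\sum_\gamma f_{\gamma'}y_\gamma .
\]
The $y_\gamma$ kill every $q^jv$, and
$\pair\lambda\theta\equiv\eta-2l+2\pmod p$. It follows that
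\[
  e_\theta f^iq^tv=t\bigl(\pair\lambda\theta+l-\tfrac12-t\bigr)f^{i+1}q^{t-1}v
  =\tfrac12\,t\,b_t\,f^{i+1}q^{t-1}v .
\]
So $e_\theta^tf^iq^tv$ is a non-zero multiple of $f^{i+t}v$. This vector is
non-zero because $i+t\le m\le\pair\lambda\alpha$.

The invariants in $S(\lie a^-)$ of the maximal unipotent subgroup of $H$ form the
ring $k[f,q]$. Indeed, that subgroup is transitive on the common level sets of $f$
and $q$ where $f\ne0$, and $f$ does not divide $q$. The monomials $f^iq^t$ have
distinct weights. The kernel of the map $S^j(\lie a^-)\to L(\lambda)$,
$u\mapsto uv$, is stable under that subgroup and under the maximal torus. If
non-zero, it would contain some $f^iq^t$. Hence the map is injective for $j\le m$.

Now put $x=e_\alpha+e_\theta$. Suppose that a weight vector $u\in I_j$, with
$j\le m$, does not vanish at $x$. Its weight is $-(j_1\alpha+j_2\theta)$ with
$j_1+j_2=j$. Every positive root of $\lie l$ involves $\alpha$ at most once.
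Therefore $u\in S^j(\lie a^-)$, and the weight of $uv$ does not occur in
$F_{j-1}$. So $uv=0$, contrary to injectivity. Thus $I_j$ vanishes at $x$.

Finally, $x$ is a non-isotropic vector of $\lie a$, hence is conjugate under $H$
to a short root vector. We have $[\lie b\cap\lie l,x]=\lie a$ and
$\dim[\lie l,x]=2(2l-1)$. By \eqref{eq:half}, $\dim[\lie b,x]=h-1$, and Lemma
\ref{sub:pbw} completes the proof.
\end{proof}

\subsection{Type $G_2$}\label{sub:G2}
Theorem \ref{D} is trivial for $p=7$, so let $p\ge11$. Write $(a,b)$ for
$a\varpi_1+b\varpi_2$, and put $\mu_0=0$ and $\mu_6=(p,0)$, so that
$\dim L(\mu_6)=7$. The non-zero restricted weights in $\widehat W_p\da0$ are
$(p-2)\rho$ and the ten weights below. The third column lists the $j\ne i$ for
which $L(\mu_j)$ occurs in $H^0(\mu_i)$, always with multiplicity one; these
decomposition numbers are due to Jantzen \cite{J77}. Weyl's formula then gives
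$\dim L(\mu_i)=\sum_{j=0}^5c_j\binom{p-6}j$, with $c_j$ as shown.
\[
\begin{array}{r|l|l|l}
 i&\mu_i&\text{other factors}&c_0,\dots,c_5\\ \hline\hline
 1&(p-5,0)&0&6,\,20,\,30,\,25,\,11,\,2\\
 2&(p-6,1)&1&8,\,30,\,45,\,34,\,13,\,2\\
 3&(p-6,2)&2&69,\,179,\,189,\,107,\,32,\,4\\
 4&(p-5,2)&3&217,\,264,\,186,\,79,\,19,\,2\\
 5&(p-2,1)&4&707,\,540,\,285,\,100,\,21,\,2\\
 7&(0,p-3)&4&56,\,211,\,320,\,247,\,98,\,16\\
 8&(3,p-4)&3,4,5,7&498,\,1355,\,1552,\,981,\,334,\,48\\
 9&(4,p-4)&2,3,4,5,6,8&1420,\,1999,\,1708,\,884,\,256,\,32\\
 10&(4,p-3)&1,2,3,4,9&5573,\,5840,\,3992,\,1731,\,434,\,48\\
 11&(3,p-2)&0,1,2,3,10&3520,\,3058,\,1808,\,697,\,158,\,16
\end{array}
\]
The coefficients for $\binom{p-1}5$ are $1,5,10,10,5,1$. So the first five modules
have dimension at least $2\binom{p-1}5$, and the last five at least
$16\binom{p-1}5$. The Steinberg module is a translate of $L((p-2)\rho)$, hence a
summand of $L((p-2)\rho)\otimes L(\rho)$. Thus
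$\dim L((p-2)\rho)\ge p^6/64\ge16\binom{p-1}5$. This finishes the proof of Theorem
\ref{D}.

\subsection{}\label{sub:consequence}
We return to arbitrary $p\ge5$.

\begin{cor}
Let $L$ be an untwisted simple module.
\begin{enumerate}
\item[(a)] If $H^i(G,L)\ne0$ for some $i$, then $\dim L\ge\binom{p-1}{h-1}$.
\item[(b)] If $\Ext^1_G(\g^{[d]},L)\ne0$ for some $d\ge0$, then
$\dim L\ge\binom{p-3}{h-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $p>h$ in (a), and $p\ge h+3$ in (b), where then $\ta\in C$. Write
$L$ as in \eqref{eq:steinberg}. In (a), and in (b) with $d\ge1$, linkage gives
$\lambda\in\widehat W_p\da0$ and Theorem \ref{D} applies.

Let $d=0$, so that $\lambda\in\widehat W_p\da\ta$. If $\lambda=\ta$, then Lemma
\ref{sub:twist}(d) and (a) show that $M$ is a twist of an untwisted module with
non-zero $H^1$, and we use part (a). Otherwise Proposition \ref{sub:main} applies,
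unless $R=G_2$.

In type $G_2$, translate $L$ to the block of $k$. We obtain an untwisted module
$L'=L(\lambda')\otimes M^{[1]}$ with $H^1(G,L')\ne0$ and $\dim L'\le14\dim L$.
Suppose $\dim L<\binom{p-1}5$. By \ref{sub:G2}, $M=k$ and
$\lambda'\in\{\mu_1,\dots,\mu_5\}$. As $k$ must occur in $H^0(\lambda')$, we have
$\lambda'=\mu_1$. So $\lambda=(p-8,1)$ and
\[
  \dim L=\frac{4(p-1)}{p-6}\binom{p-3}5-14\ge\binom{p-3}5 .\qedhere
\]
\end{proof}

\section{Low dimensional modules for $G$}

\subsection{}
Corollary \ref{sub:consequence} and Proposition \ref{sub:reduction} prove Theorem
\ref{A} for the bounds $\binom{p-3}{h-1}$ and $\binom{p-1}{h-1}$. We now treat the
other two bounds, and then prove Theorem \ref{B}.

\subsection{The bound $2p-3$}
Let $\dim V\le2p-4$, and write $L\in\mathcal U(V)$ as in \eqref{eq:steinberg}.

Suppose $r=1$. If $L$ were linked to $k$, we would have $\lambda=p-2$ and, by
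parity, $M\ne k$. Then $\dim L\ge2p-2$, which is impossible. Hence $H^i(G,L)=0$
for all $i$, and $\Ext^1_G(\g^{[d]},L)=0$ for $d\ge1$. Suppose
$\Ext^1_G(\g,L)\ne0$. The case $\lambda=2$ is excluded by Lemma \ref{sub:twist},
since $M$ is too small to have non-zero $H^1$. So $\lambda=p-4$ and $M\ne k$. Then
$\dim L\ge2p-6$, which forces $a(V)=0$. In all cases Proposition
\ref{sub:reduction} gives $\dim H^2(G,V)=a(V)$.

Suppose $r\ge2$. Modules of dimension at most $rp$ are semisimple \cite{M98}, so it
suffices to prove $H^2(G,L)=0$. If $p\ge h+3$, then
$\binom{p-1}{h-1}\ge\binom{p-1}2>2p-4$, and Corollary \ref{sub:consequence}
applies. Otherwise $\dim L\le2h<h^2$, so $M=k$. If $H^2(G,L)\ne0$, some composition
factor $L(\mu)$ of $H^0(\lambda)/L$ has $H^1(G,L(\mu))\ne0$, and then
$0<\mu<\lambda$. Premet's theorem gives $\dim L\ge|W\lambda|+|W\mu|+1>2h$, a
contradiction.

\subsection{The bound $\binom r4$}
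Let $L$ be as in \eqref{eq:steinberg}, with $\dim L<\binom r4$. Then $R$ is
classical and $r\ge6$. By Lemma \ref{sub:degree} and the inequality
$\binom ri\binom rj\ge\binom r{i+j}$, the degrees of the highest weights of the
Steinberg factors of $L$ sum to at most $3$. Let $E$ be the natural module. We
need two facts.

\smallskip
(1) \emph{The module $Q=H^0(\lambda)/L(\lambda)$ is zero if $|\lambda|=1$, and its
composition factors $L(\mu)$ always have $|\mu|\le1$.}

This is known (see \cite[\S4]{M98} and \cite{Ma}); here is a short proof. The
module $E$ is simple. If $|\mu|=|\lambda|$, the multiplicity of $L(\mu)$ can be
computed in a Levi subgroup with factors of type $A$, where the induced module is
simple because $|\lambda|<p$. Outside type $B$ the center of $G$ forces
$|\mu|\equiv|\lambda|\pmod2$. There remains type $B$ with $|\lambda|=3$ and
$|\mu|=2$.

Grade $E^{\otimes3}$ by the coordinate sum of weights, and let $Y$ be the submodule
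generated by the piece of degree $3$. That piece is a semisimple $\GL_r$-module.
So, for the contravariant form, $Y/(Y\cap Y^\perp)$ is a sum of simple modules
with highest weights of degree $3$. Applying short root vectors shows that $Y$
contains the whole piece of degree $2$. Thus $\mu$ is a weight of neither
$E^{\otimes3}/Y$ nor $Y^\perp$. So $L(\mu)$ does not occur in $E^{\otimes3}$, of
which $H^0(\lambda)$ is a subquotient.

\smallskip
(2) \emph{Let $\mu\ne0$ be dominant. Then $H^i(G_1,H^0(\mu))=0$ for $i\le1$ if
$|\mu|\le4$, and for $i\le2$ if $|\mu|\le2$.}

We use Proposition \ref{sub:G1}. Write $\mu=\sum a_i\varpi_i$. Then
$|\mu|=\sum_{a_i\ne0}a_i|\varpi_i|$, so $\mu\notin pX$. If $\mu\in-\alpha_i+pX$,
then $a_i\ge3$ and $a_j\ge1$ for a neighbor $j$ of $i$, so $|\mu|\ge5$. If
$|\mu|\le2$ and $\mu\in s_is_j\da0+pX$ with $i\ne j$, then $a_i\ne0$. This places
$i$ away from any double bond, so $a_i\ge p-3\ge2$. Up to duality we get
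$\mu=2\varpi_1$ and $(i,j)=(1,2)$. This is impossible, since
$s_1s_2\da0=-3\varpi_1+\varpi_3$.

\smallskip
Put $A=H^0(\lambda)\otimes M^{[1]}$, so that $A/L=Q\otimes M^{[1]}$. If
$|\lambda|\ge2$, then $M$ is trivial or a twist of $E$ or $E^*$, and $H^1(G,M)=0$.
By (1) and (2) it follows that $H^1(G,A/L)=0$ and $\Hom_G(\g^{[d]},A/L)=0$ for all
$d\ge0$. The hypotheses of Proposition \ref{sub:reduction} will therefore hold once
we show
\[
  H^2(G,A)=0\quad\text{and}\quad\Ext^1_G(\g^{[d]},A)=0\quad(d\ge0).
\]
For $d\ge1$ the second equality follows from (2). If $M=k$, the remaining ones
follow from \ref{sub:standard}. If $M\ne k$, then $|\lambda|\le2$, and (2) gives
$H^2(G,A)=0$. Also $\g^*\otimes H^0(\lambda)$ is filtered by modules $H^0(\mu)$ with
$|\mu|\le4$ \cite[II.4.21]{RAG}, and $\mu=0$ occurs only for $\lambda=\ta$. Each
$H^1(G,H^0(\mu)\otimes M^{[1]})$ vanishes, so $\Ext^1_G(\g,A)=0$. Theorem \ref{A} is
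proved.

\subsection{The exponent $h-1$ is optimal}\label{sub:sharp}
Let $p>h$. Choose adjacent simple roots $\alpha,\beta$, and put
$\varpi=\varpi_\alpha$ and $w=s_\alpha s_\beta$. The dominant weights
\[
  \lambda_0=p\varpi,\qquad\lambda_1=p\varpi+s_\alpha\da0,\qquad
  \lambda_2=p\varpi+w\da0
\]
lie in a descending chain of adjacent alcoves, and $\lambda_2$ is restricted and
non-zero. The two walls crossed correspond to lower walls of the alcove of
$\lambda_0$, so translation onto either of them kills $L(\lambda_0)$. The
wall-crossing sequences \cite[II.7.19]{RAG} give
\begin{equation}\label{eq:ext2}
\begin{split}
  \Ext^2_G(L(\lambda_0),H^0(\lambda_2))&\simeq\Ext^1_G(L(\lambda_0),H^0(\lambda_1))\\
  &\simeq\Hom_G(L(\lambda_0),H^0(\lambda_0))=k .
\end{split}
\end{equation}

For large $p$, Lusztig's character formula holds in the Jantzen region \cite{AJS},
which then contains all dominant weights below $\lambda_0$. By a theorem of Cline,
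Parshall and Scott (\cite{CPS}; see also \cite[II.C]{RAG}), the dimension of
$\Ext^2_G(L(\lambda_0),L(\lambda_2))$ is then
\[
  \sum_{\nu}\sum_{i+j=2}\dim\Ext^i_G(L(\lambda_0),H^0(\nu))\,
  \dim\Ext^j_G(L(\lambda_2),H^0(\nu)).
\]
The term with $\nu=\lambda_2$ and $j=0$ is non-zero. So the untwisted simple module
$L=L(\lambda_2)\otimes(L(\varpi)^*)^{[1]}$ has $H^2(G,L)\ne0$.

It remains to show that $\dim L(\lambda_2)=O(p^{h-1})$. Let $\mathcal L$ be the
simple module of highest weight $w\da0$ for the complex Lie algebra of type $R$.
As $w\ne1$ has a unique reduced expression, $\mathcal L$ is attached to the minimal
special nilpotent orbit and has Gelfand--Kirillov dimension $h-1$; see \cite{BMXX}.
So the weight spaces $\mathcal L_{w\da0-\gamma}$ with $\gamma$ of height at most $j$
have total dimension $O(j^{h-1})$.

In both $\mathcal L$ and $L(\lambda_2)$, a weight multiplicity is the rank of the
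Gram matrix of the contravariant form on monomials in the $f_\gamma$. The entries
are integer polynomials in the highest weight, and $\lambda_2\equiv w\da0$ modulo
$pX$. Rank cannot increase on reduction modulo $p$, so
\[
  \dim L(\lambda_2)_{\lambda_2-\gamma}\le\dim\mathcal L_{w\da0-\gamma}.
\]
Only $\gamma$ of height $O(p)$ occur on the left. This proves Theorem \ref{B}.

\section{The special linear groups}

Let $G=\SL_n$, with natural module $E$, and put $s=\dim S^pE=\binom{p+r}r$. Let
$N_0$ be the value asserted in Theorem \ref{C}.

\subsection{Examples}\label{sub:examples}
Let $p\ge n+2$. The weight $(p-n)\ta$ is the mirror image of $\ta$ in the upper
wall of the lowest alcove. Hence $V=H^0((p-n)\ta)^{[1]}$ has $a(V)>0$, while
$H^2(G,V)=0$ by Lemma \ref{sub:twist}(c). For $n=2$ its dimension is $2p-3$; with
Theorem \ref{A}, this settles $\SL_2$. For $p=n+2$ its dimension is
$n^2(n-1)(n+3)/4$, which justifies the remarks after Theorem \ref{C}.

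For $n=3$, take $\lambda_2=(p-3)\varpi_1$ in \eqref{eq:ext2}. The module
$H^0(\lambda_2)=S^{p-3}E$ is simple. So $S^{p-3}E\otimes(E^*)^{[1]}$ is an untwisted
simple module of dimension $N_0$ with non-zero $H^2$.

For $n\ge4$, the module $A=S^pE\otimes(E^*)^{[1]}$ has
$H^i(G,A)=\Ext^i_G(L(p\varpi_1),H^0(p\varpi_1))=0$ for $i>0$. It contains
$(E\otimes E^*)^{[1]}=k\oplus\g^{[1]}$. So $(*)$ fails for $A/k$, which has
dimension $N_0=ns-1$.

\subsection{}\label{sub:hooks}
From now on assume $n=3$, or $n\ge4$ and $p>4n$. For $0\le j\le r$ let
$\sigma_j=p\varpi_1+s_1\cdots s_j\da0$; this is the hook partition $(p-j,1^j)$. It
is well known, and follows from the sum formula \cite[II.8.19]{RAG}, that
$H^0(\sigma_j)/L(\sigma_j)$ is $L(\sigma_{j+1})$ for $j<r$ and zero for $j=r$.
Proposition \ref{sub:G1} and the long exact sequence therefore give, for $j\ge1$ and
$i\le2$,
\begin{equation}\label{eq:hooks}
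  H^i(G_1,L(\sigma_j))=0\text{ unless }i=j,\qquad
  H^1(G_1,L(\sigma_1))\subseteq E^{[1]} .
\end{equation}
We have $\dim L(\sigma_1)=|\Pi(\sigma_1)|=s-n$. If $n\ge4$, then $(p-3)(n-3)\ge6$,
and so
\begin{equation}\label{eq:hook2}
  \dim L(\sigma_2)=\frac{r(p-1)}{p+r}\,s-(s-n)\ge s .
\end{equation}

\subsection{}
\begin{prop}
Let $L$ be an untwisted simple module.
\begin{enumerate}
\item[(a)] If $H^2(G,L)\ne0$, then $\dim L\ge N_0$.
\item[(b)] If $H^1(G,L)\ne0$, or $\Ext^1_G(\g^{[d]},L)\ne0$ for some $d\ge0$, then
$\dim L\ge N_0-\dim\g$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $L$ as in \eqref{eq:steinberg}. Put $\xi=\ta$ if the group assumed non-zero
is $\Ext^1_G(\g,L)$, and $\xi=0$ otherwise. Then $L$ is linked to $L(\xi)$. If
$\lambda=\xi=\ta$, then (b) follows from Lemma \ref{sub:twist}(d), (a) and induction
on $\dim L$. So let $\lambda\ne\xi$, and use the notation of \ref{sub:descents}.

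Suppose $M=k$. Then we may take $\nu$ to be a non-zero dominant element of $\Z R$.
In coordinates with sum zero, the first entry of $\lambda$ is at least $p-n$ and the
last is at most $n-p$. Hence $\lambda\ge(p-n)\ta$, and
\[
  \dim L\ge|\Pi((p-n)\ta)|\ge N_0 .
\]
The last inequality follows from Lemma \ref{sub:counts} for $n\ge4$. For $n=3$ the
middle term is $3(p-2)(p-3)+1$.

Suppose now that $M\ne k$, so $\dim M\ge n$. Assume first that $J$ is neither
$\{\alpha_1\}$ nor $\{\alpha_r\}$. For $n=3$ the weight $\lambda$ is $(p-2)\ta$ or
$(p-3)\ta$, and the preceding count applies. For $n\ge4$, Lemma \ref{sub:descents}
shows that $\lambda-(p-n-2)\omega$ is dominant for some
$\omega\in\{\ta,\varpi_2,\dots,\varpi_{r-1}\}$. Lemma \ref{sub:counts} then gives
$\dim L\ge ns$.

By symmetry we are left with $J=\{\alpha_1\}$, that is, with
$\lambda=p\varpi_1+s_1\cdots s_j\da\xi$ for some $j\ge1$.

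In case (b) the spectral sequence gives $H^1(G_1,L(\sigma_j))\ne0$; when $\xi=\ta$
we first translate to the block of $k$. So $j=1$ by \eqref{eq:hooks}. Then
$\lambda=\sigma_1+s_1\xi\ge\sigma_1$, and
\[
  \dim L\ge n|\Pi(\sigma_1)|=(ns-1)-\dim\g\ge N_0-\dim\g .
\]

In case (a) with $n=3$, Theorem \ref{D} gives $\dim L\ge3\binom{p-1}2$. Let
$n\ge4$. By \eqref{eq:hooks}, either $j=2$, or $j=1$ and $H^1(G,E\otimes M)\ne0$. If
$j=2$, then $\dim L\ge ns$ by \eqref{eq:hook2}. If $j=1$, then \ref{sub:standard} and
Proposition \ref{sub:G1} show that $M$ is not $E^{[e]}$ or $(E^*)^{[e]}$ for any
$e\ge0$. So $\dim M>n$, and $\dim L\ge(n+1)(s-n)\ge ns$.
\end{proof}

To finish, let $\dim V<N_0$. By (a), $H^2(G,L)=0$ for all $L\in\mathcal U(V)$. If
$a(V)>0$, each $L\in\mathcal U(V)$ other than $\g$ has $\dim L<N_0-\dim\g$, so (b)
gives \eqref{eq:ext}. Proposition \ref{sub:reduction} yields $\dim H^2(G,V)=a(V)$
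whether or not $a(V)$ is zero. Together with \ref{sub:examples}, this proves Theorem
\ref{C}.

\end{document}
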